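\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\htheta}{\hat\theta}
\newcommand{\hbeta}{\hat\beta}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Sparsity Double Robustness\\ for Average Treatment Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bradic, Wager and Zhu (2019) showed that, in the high-dimensional linear-logistic model, a covariate-balancing estimator of the average treatment effect is asymptotically normal and efficient even when only one of the two nuisance parameters is ultra-sparse. We give a short, self-contained proof of their theorem for the same estimator and the same sparsity ranges, including consistency of the variance estimate. The proof has two lemmas: a maximal inequality over $\ell_1$-balls, and a single rate calculation that serves both nuisance parameters. It invokes no restricted eigenvalue theorem and no covering argument, and it uses fourth moments where the original assumes sub-Gaussian tails.
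\end{abstract}

\section{Introduction}

Estimating a causal effect from observational data means adjusting for confounders, and when these outnumber the observations the adjustment usually rests on sparsity. Suppose that we observe $n$ independent copies of $(X,W,Y)$, where $X\in\R^p$ holds the covariates, $W\in\{0,1\}$ is the treatment and $Y=Y(W)$ is the outcome. The potential outcomes $Y(0),Y(1)$ are independent of $W$ given $X$, and the target is $\tau=\E[Y(1)-Y(0)]$. We work in the linear-logistic model
\begin{equation}\label{eq:model}
\E[Y(w)\mid X]=X'\beta_{(w)},\qquad \PP(W=1\mid X)=1/(1+e^{-X'\theta}).
\end{equation}

With cross-fitting, augmented inverse-propensity weighting \citep{RRZ} is efficient when the product of the two nuisance errors is $o_P(n^{-1/2})$ \citep{DML}. For lasso fits this asks that $\|\theta\|_0\|\beta_{(w)}\|_0=o(n/\log^2p)$. \citet*{BWZ}, henceforth BWZ, showed that matched loss functions and an asymmetric form of cross-fitting do better. It suffices that one parameter be ultra-sparse, with $o(\sqrt n/\log p)$ nonzero entries. The other may have $o(n/\log p)$ nonzero entries if it is $\theta$, and $O(n^{3/4}/\log p)$ if it is $\beta_{(w)}$. They named this property sparsity double robustness.

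Their proof passes through fourteen auxiliary lemmas and propositions and analyzes three nuisance estimators separately. It draws on restricted eigenvalue theory for sub-Gaussian designs, on operator-norm concentration of covariance matrices, and on a covering argument with a Bernstein inequality for fourth powers.

We prove the same theorem from two lemmas. Three observations make this possible.
\begin{enumerate}
\item The hard step compares the weighted Gram matrices of two halves of the sample along two error vectors. BWZ do so uniformly over all pairs of vectors in a cone. But each half is independent of one of the two errors, and after conditioning on that error only a sup-norm bound is needed.
\item That bound holds uniformly over the propensity parameter in an $\ell_1$-ball. Estimated weights therefore have to be exchanged only inside a population expectation, where H\"older's inequality is enough.
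\item The same maximal inequality, applied to an absolute value, gives the curvature of both losses. All three nuisance estimators satisfy the same two inequalities, so one calculation gives all their rates.
\end{enumerate}

\subsection{Related Work}

The theorem and the estimator are due to BWZ. We also keep their decomposition of the error and their idea of moving the cross term to the half of the sample on which the outcome model was fitted (their Lemma 18). None of their results is used. The two losses come from \citet{TanA,TanB}, and the argument for an ultra-sparse outcome model goes back to \citet{AIW}.

The closest later work is that of \citet{ZCB}, who carry the construction over to partially labeled data, allow misspecification, and weaken the sparsity conditions. We claim no improvement on their conditions, and the comparison of proofs above is with BWZ only. In a linear setting, \citet{BCNZ} also control a quadratic remainder by combining lasso optimality conditions with a Gram matrix from an independent sample. \citet{WS} and \citet{LWW} construct different estimators that remain $\sqrt n$-consistent when one nuisance function is arbitrary.

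Our tools are standard. Maximal inequalities over $\ell_1$-balls are used for the lasso by \citet{vdG}, and Gaussian comparison is used for Lipschitz functions of several arguments by \citet{BM}. The curvature bound is a variant of the small-ball method \citep{KM,LM}; see also \citet{vdGM}. The joint treatment of lasso and Dantzig-type estimators follows \citet{BRT}, and pairing a difference of gradients with the estimation error is the symmetrized Bregman divergence argument used by \citet{TanA}. The contribution here is an arrangement in which these tools prove the whole theorem.

\section{Sparsity Double Robust Estimation}

Put $q(x)=1+e^{-x}$, $\theta_{(1)}=\theta$, $\theta_{(0)}=-\theta$ and $\eps_{(w)}=Y(w)-X'\beta_{(w)}$. Model \eqref{eq:model} and unconfoundedness give
\begin{equation}\label{eq:moments}
\E[\one\{W=w\}\,q(X'\theta_{(w)})\mid X]=1,\qquad \E[\eps_{(w)}\mid X,W]=0 .
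\end{equation}
Replacing $W$ by $1-W$ turns one treatment arm into the other. We therefore describe the arm $w=1$ and drop its subscript wherever only one arm is involved. We write $\E_F$ for the average over a subsample $F$, and $\E_n$ for the average over the whole sample.

\subsection{Moment Targeting via a Shared Hessian}

On a subsample $F$, BWZ first fit $\htheta_F$ with the loss $L_F$ and then fit $\hbeta_F$ with the loss $Q_F$, where
\[
L_F(t)=\E_F[(1-W)X't+We^{-X't}],\qquad Q_F(z)=\E_F[We^{-X'\htheta_F}(Y-X'z)^2].
\]
Both losses are convex. With $H_F(t)=\E_F[We^{-X't}XX']$,
\begin{equation}\label{eq:derivs}
\nabla L_F(t)=\E_F[\{1-Wq(X't)\}X],\qquad \nabla^2L_F(t)=H_F(t),\qquad \nabla^2Q_F=2H_F(\htheta_F).
\end{equation}
Thus the gradient of $L_F$ is the covariate imbalance, and at $\htheta_F$ the two losses have the same Hessian up to a factor of two. We write $H(t)=\E[We^{-X't}XX']$ for its population version.

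\subsection{Sample splitting}

Split the sample into two folds $A$ and $B$ of size $n/2$. For each fold $F$, let $\check\theta_F$ minimize $L_F(t)+\lambda_\theta\|t\|_1$, and set
\begin{align*}
\htheta_F&=\begin{cases}\check\theta_F&\text{if }\|\check\theta_F\|_1\le\kappa,\\
\argmin\{\|t\|_1:\ \|\nabla L_F(t)\|_\infty\le\lambda_\theta\}&\text{otherwise,}\end{cases}\\
\hbeta_F&=\argmin_z\,\{Q_F(z)+\lambda_\beta\|z\|_1\}.
\end{align*}
Ties are broken by any measurable rule that uses only the data entering the program, and a program without a solution returns zero. In particular, $\htheta_F$ is a function of $(X_i,W_i)_{i\in F}$. Only the outcome model is cross-fitted:
\[
\hat\mu_A=\E_A[X'\hbeta_B+Wq(X'\htheta_A)(Y-X'\hbeta_B)].
\]
Define $\hat\mu_B$ by exchanging the folds, let $\hat\mu_{(1)}=(\hat\mu_A+\hat\mu_B)/2$, and define $\hat\mu_{(0)}$ likewise. The estimator of BWZ is $\hat\tau=\hat\mu_{(1)}-\hat\mu_{(0)}$.

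Write $u_F=\htheta_F-\theta$, $v_F=\hbeta_F-\beta$ and $\Delta(t)=q(X't)-q(X'\theta)$. Substituting $WY=W(X'\beta+\eps)$ gives the identity
\begin{equation}\label{eq:decomp}
\hat\mu_A=\E_A[X'\beta+Wq(X'\theta)\eps]+\underbrace{\E_A[W\eps\,\Delta(\htheta_A)]}_{N_A}+\underbrace{v_B'\nabla L_A(\htheta_A)}_{R_A}.
\end{equation}
Here is the plan for $R_A$, which Section~\ref{sec:remainder} carries out. If $\beta$ is ultra-sparse, $R_A$ is small because the imbalance $\nabla L_A(\htheta_A)$ is small. If $\theta$ is ultra-sparse, the main part of $R_A$ is $u_A'H_A(\bar t)v_B$ for some $\bar t$ between $\theta$ and $\htheta_A$, and we replace the matrix in three steps:
\[
H_A(\bar t)\ \longrightarrow\ H(\bar t)\ \longrightarrow\ H(\htheta_B)\ \longrightarrow\ H_B(\htheta_B).
\]
The first step uses that $v_B$ is independent of fold $A$, the second that $H$ is smooth, and the third that $u_A$ is independent of fold $B$. At the end, the optimality of $\hbeta_B$ makes $H_B(\htheta_B)v_B$ small.

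\section{Formal Results}

The distribution of the data may depend on $n$, and $p\to\infty$ as $n\to\infty$. The constants $M$ and $r$ are fixed.

\begin{assumption}[Design]\label{as:design}
$\|X\|_\infty\le M$, $\|\theta\|_1\le r$, and the eigenvalues of $\E[XX']$ lie in $[1/M,M]$.
\end{assumption}

\begin{assumption}[Moments]\label{as:moments}
$\E[(X'd)^4]\le M\|d\|_2^4$ for all $d\in\R^p$, and $\E[\eps_{(w)}^4]\le M$ for $w\in\{0,1\}$.
\end{assumption}

Assumption~\ref{as:design} is made by BWZ, and Assumption~\ref{as:moments} is implied by their sub-Gaussian conditions on $X$ and $\eps_{(w)}$. As in their Lemma 6, the penalties are large enough multiples of $\lambda=\sqrt{\log(p)/n}$. Precisely,
\begin{equation}\label{eq:tuning}
\lambda_\theta,\lambda_\beta\ge K_0\lambda\qquad\text{and}\qquad\lambda_\theta,\lambda_\beta=O(\lambda),
\end{equation}
where $K_0$ depends only on $M$ and $r$. The threshold $\kappa$ is arbitrary.

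The efficient influence function for $\tau$ \citep{Hahn} is $\psi=\xi+\zeta_{(1)}-\zeta_{(0)}$, where
\[
\xi=X'(\beta_{(1)}-\beta_{(0)})-\tau,\qquad \zeta_{(w)}=\one\{W=w\}\,q(X'\theta_{(w)})(Y-X'\beta_{(w)}).
\]
Let $V_*=\E[\psi^2]$. To estimate it, let $\htheta_{(w)}$ and $\hbeta_{(w)}$ be the averages of the two fold estimates; any other convex combination, such as a single fold, is also allowed. Substitute these and $\hat\tau$ into the last display to obtain $\hat\xi$ and $\hat\zeta_{(w)}$, and set\footnote{The main text of BWZ has an extra factor $2W_i-1$ in the exponent of the weight in $\hat V$. Under their convention $\theta_{(0)}=-\theta$ this is a misprint. We use the weight $q(X'\htheta_{(w)})$, as their proof does.}
\[
\hat V=\E_n[\hat\xi^2+\hat\zeta_{(1)}^2+\hat\zeta_{(0)}^2].
\]

\begin{thm}[BWZ, Theorem 1]\label{thm:main}
Suppose that Assumptions~\ref{as:design} and~\ref{as:moments} and the tuning rule \eqref{eq:tuning} hold, and that for each $w$ one of the following is true:
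\begin{itemize}
\item[\rm(i)] $\|\beta_{(w)}\|_0=o(\sqrt n/\log p)$ and $\|\theta\|_0=o(n/\log p)$;
\item[\rm(ii)] $\|\theta\|_0=o(\sqrt n/\log p)$ and $\|\beta_{(w)}\|_0=O(n^{3/4}/\log p)$.
\end{itemize}
Then
\begin{equation}\label{eq:expansion}
\sqrt n(\hat\tau-\tau)=\sqrt n\,\E_n[\psi]+o_P(1).
\end{equation}
If $\tau$ and $V_*$ are fixed, or merely bounded, then $\hat V=V_*+o_P(1)$. If also $V_*$ is bounded away from zero, then both $\sqrt{n/V_*}\,(\hat\tau-\tau)$ and $\sqrt{n/\hat V}\,(\hat\tau-\tau)$ converge in distribution to $\mathcal N(0,1)$.
\end{thm}

BWZ write the limit as $\mathcal N(0,V_*)$ and divide by $\sqrt{\hat V}$, so they treat $\tau$ and $V_*>0$ as fixed numbers. The last two sentences of the theorem make this convention explicit. It cannot simply be dropped for $\tau$. Take $\theta=\beta_{(0)}=0$, $\beta_{(1)}=(\sqrt n,0,\dots,0)'$ and standard Gaussian errors, and let $X$ have independent coordinates, the first Bernoulli$(1-1/n)$ and the rest random signs. Then $V_*$ is bounded, but the limit of $\sqrt n\,\E_n[\psi]$ has a Poisson component. The expansion \eqref{eq:expansion} needs no bound on $\tau$, $V_*$ or $\|\beta_{(w)}\|_1$.

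\appendix
\bigskip
\begin{center}{\Large\bf Supplementary Materials}\end{center}

\noindent\textbf{Notations:}
The letters $c,C$ denote positive constants that do not depend on $n$. We write $U\lesssim U'$ if $U\le CU'$ with probability tending to one; when the inequality has a free variable, the constant and the event are the same for all its values. An expectation of a function of $(X,W,Y)$ is taken over a new observation, with estimated vectors held fixed. Put
\[
a=\|\theta\|_0\lambda^2,\qquad b=\|\beta\|_0\lambda^2,\qquad T=\{t\in\R^p:\|t\|_1\le3r\}.
\]
In both regimes $a=o(1)$ and $b=O(n^{-1/4})$. In addition, $b=o(n^{-1/2})$ under (i) and $a=o(n^{-1/2})$ under (ii). Since $|X't|\le3Mr$ on $T$, we have $\PP(W=1\mid X)\ge c$ and, for $s,t\in T$,
\begin{equation}\label{eq:weights}
c\le e^{-X't}\le C,\qquad |e^{-X's}-e^{-X't}|\le C|X'(s-t)|,\qquad \Delta(t)^4\le C\{X'(t-\theta)\}^2 .
\end{equation}

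\section{Proof of Theorem \ref{thm:main}}

\subsection{Main results}

The assumptions of Theorem~\ref{thm:main} are in force throughout.

\begin{thm}[Remainder]\label{thm:remainder}
In \eqref{eq:decomp}, $N_A$ and $R_A$ are $o_P(n^{-1/2})$.
\end{thm}

\begin{thm}[Variance]\label{thm:variance}
If $\tau$ and $V_*$ are bounded, then $\E[\psi^4]=O(1)$ and $\hat V=V_*+o_P(1)$.
\end{thm}

By symmetry, Theorem~\ref{thm:remainder} holds for both folds and both arms. Averaging \eqref{eq:decomp} over the folds and subtracting the arms gives \eqref{eq:expansion}. Since $\E[\psi]=0$ by \eqref{eq:moments}, the rest of Theorem~\ref{thm:main} follows from Theorem~\ref{thm:variance}, Lyapunov's central limit theorem and Slutsky's lemma.

\subsection{Auxiliary results}

\subsubsection{A maximal inequality}

We use four textbook facts, for which see \citet{LT}, \citet{Ver} and \citet{BLM}.
\begin{itemize}
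\item \emph{Symmetrization.} For i.i.d.\ observations $O_1,\dots,O_m$ and independent standard normal $g_i$, we have $\E\sup_f|\sum_i\{f(O_i)-\E f(O_i)\}|\le\sqrt{2\pi}\,\E\sup_f|\sum_ig_if(O_i)|$.
\item \emph{Sudakov--Fernique.} If centered Gaussian processes satisfy $\E(G_x-G_y)^2\le\E(G^*_x-G^*_y)^2$ for all $x,y$, then $\E\sup G\le\E\sup G^*$.
\item \emph{Gaussian maxima.} A centered Gaussian vector $\Gamma\in\R^p$ whose coordinates have variance at most $\nu$ satisfies $\E\|\Gamma\|_\infty\le\sqrt{2\nu\log(2p)}$.
\item \emph{Efron--Stein.} If $Z$ is a function of independent variables, and $Z^{(i)}$ is its value when the $i$th is replaced by an independent copy, then $\Var Z\le\frac12\sum_i\E(Z-Z^{(i)})^2$.
\end{itemize}

\begin{lem}\label{lem:max}
Let $\phi:\R^2\to\R$ be Lipschitz on bounded sets, with $\phi(0,0)=0$, and let $\omega$ be a function of $(X,W,Y)$ with $\sigma^2=\E[\omega^2]<\infty$. For each fold $F$, with probability at least $1-1/\log p$,
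\[
Z:=\sup_{t\in T,\ \|d\|_1\le1}\bigl|(\E_F-\E)[\omega\,\phi(X't,X'd)]\bigr|\le C\sigma\lambda ,
\]
where $C$ depends only on $\phi$, $M$ and $r$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a Lipschitz constant of $\phi$ on $[-3Mr,3Mr]\times[-M,M]$, and let $g_i,g_i^*$ be independent standard normal variables. Given the data, the increments of the Gaussian process $G_{t,d}=\E_F[g\,\omega\,\phi(X't,X'd)]$ are dominated in mean square by those of $G^*_{t,d}=\Lambda\,\E_F[\omega(gX't+g^*X'd)]$. Also $\E\sup|G|\le2\E\sup G$, because $G$ is symmetric and $G_{0,0}=0$. The first three facts and Jensen's inequality give
\[
\E Z\le C\,\E\sup G\le C\,\E\sup G^*=C\Lambda(3r+1)\,\E\bigl\|\E_F[g\,\omega X]\bigr\|_\infty\le C\sigma\lambda .
\]
Replacing the $i$th observation by an independent copy, with weight $\tilde\omega_i$, changes $Z$ by at most $C(|\omega_i|+|\tilde\omega_i|)/n$. Hence $\Var Z\le C\sigma^2/n$. By Chebyshev's inequality, $Z$ exceeds $\E Z+\sqrt{\log(p)\Var Z}$ with probability at most $1/\log p$.
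\end{proof}

Three choices of $\phi(x,y)$, namely $e^{-x}y$, $y^2$ and $|y|$, give the following bounds for all $t\in T$ and $d\in\R^p$:
\begin{align}
\bigl\|(\E_F-\E)[\omega e^{-X't}X]\bigr\|_\infty&\lesssim\sigma\lambda,\label{eq:sup}\\
\E_F[(X'd)^2]&\lesssim\|d\|_2^2+\lambda\|d\|_1^2,\label{eq:upper}\\
\|d\|_2&\lesssim\{d'H_F(t)d\}^{1/2}+\lambda\|d\|_1.\label{eq:lower}
\end{align}
The first is the lemma itself. The second follows with $\omega=1$, by homogeneity in $d$ and Assumption~\ref{as:design}. For the third, H\"older's inequality and the two assumptions give
\[
\E[W|X'd|]\ge c\,\E|X'd|\ge c\,\frac{\{\E[(X'd)^2]\}^{3/2}}{\{\E[(X'd)^4]\}^{1/2}}\ge c\|d\|_2 .
\]
The lemma with $\omega=W$ gives $\E[W|X'd|]\lesssim\E_F[W|X'd|]+\lambda\|d\|_1$, and $\E_F[W|X'd|]\le C\{d'H_F(t)d\}^{1/2}$ by Cauchy--Schwarz and \eqref{eq:weights}.

\subsubsection{Estimators for $\theta$ and $\beta$}

\begin{lem}\label{lem:rates}
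For each fold $F$, $\htheta_F\in T$ with probability tending to one, and
\begin{gather}
\|\nabla L_F(\htheta_F)\|_\infty\lesssim\lambda,\qquad \|H_F(\htheta_F)v_F\|_\infty\lesssim\lambda,\label{eq:kkt}\\
\lambda\|u_F\|_1+\|u_F\|_2^2\lesssim a,\qquad \lambda\|v_F\|_1+\|v_F\|_2^2\lesssim b,\label{eq:rates}\\
\E_n[(X'u_F)^2]+\E_n[(X'v_F)^2]=o_P(1).\label{eq:pred}
\end{gather}
\end{lem}

\begin{proof}
Let $(\mathcal L,z,\hat z,\ell)$ stand for either $(L_F,\theta,\htheta_F,\lambda_\theta)$ or $(Q_F,\beta,\hbeta_F,\lambda_\beta)$, and put $d=\hat z-z$.

\textbf{Step 1:} two inequalities. Suppose that
\begin{equation}\label{eq:score}
\|\nabla\mathcal L(z)\|_\infty\le\ell/2 .
\end{equation}
By convexity, $\mathcal L(y)\ge\mathcal L(z)-\ell\|y-z\|_1/2$ for all $y$. So $\mathcal L+\ell\|\cdot\|_1$ is coercive and has a minimizer. The optimality conditions, and comparison with the value at $z$, show that any minimizer satisfies
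\begin{equation}\label{eq:two}
\|\nabla\mathcal L(\hat z)\|_\infty\le\ell,\qquad\|\hat z\|_1\le\|z\|_1+\|d\|_1/2 .
\end{equation}
The constrained program for $\htheta_F$ also has a solution that satisfies \eqref{eq:two}, since its feasible set is closed and contains $\theta$. We always have $\|d\|_1\le\|\hat z\|_1+\|z\|_1$ and $\|\hat z\|_1\ge\|z\|_1+\|d\|_1-2\|d_S\|_1$, where $S$ is the support of $z$. Hence \eqref{eq:two} implies
\begin{equation}\label{eq:cone}
\|\hat z\|_1\le3\|z\|_1,\qquad\|d\|_1\le4\|d_S\|_1\le4\sqrt{|S|}\,\|d\|_2 .
\end{equation}

\textbf{Step 2:} \eqref{eq:score} holds with probability tending to one if $K_0$ is large enough. For $L_F$, use \eqref{eq:moments} and \eqref{eq:sup} with $t=0$ and $\omega=1-Wq(X'\theta)$. Then $\htheta_F\in T$ by \eqref{eq:cone}. For $Q_F$ we have $\nabla Q_F(\beta)=-2\E_F[W\eps e^{-X'\htheta_F}X]$, so we use \eqref{eq:moments} and \eqref{eq:sup} with $t=\htheta_F$ and $\omega=W\eps$. Since $2H_F(\htheta_F)v_F=\nabla Q_F(\hbeta_F)-\nabla Q_F(\beta)$, both bounds in \eqref{eq:kkt} follow from \eqref{eq:score} and \eqref{eq:two}.

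\textbf{Step 3:} rates. By \eqref{eq:derivs} and the mean value theorem, for either loss there is a $t\in T$ with
\[
d'H_F(t)d\le d'\{\nabla\mathcal L(\hat z)-\nabla\mathcal L(z)\}\le\tfrac32\ell\|d\|_1 .
\]
So \eqref{eq:lower} gives $\|d\|_2\lesssim(\lambda\|d\|_1)^{1/2}+\lambda\|d\|_1$. By \eqref{eq:cone} and $|S|\lambda^2\to0$, the last term can be absorbed on the left. Thus
\[
\|d\|_2^2\lesssim\lambda\|d\|_1\le4\lambda\sqrt{|S|}\,\|d\|_2 ,
\]
which proves \eqref{eq:rates}. Finally, apply \eqref{eq:upper} to both folds. Since $\|u_F\|_1\le4r$, we get $\E_n[(X'u_F)^2]\lesssim a$ and $\E_n[(X'v_F)^2]\lesssim b+b^2/\lambda$. As $b^2/\lambda=O(1/\sqrt{\log p})$, this proves \eqref{eq:pred}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:remainder}}\label{sec:remainder}

\begin{proof}
Write $u=u_A$ and $v=v_B$.

\textbf{Step 1:} the term $N_A$. Given $(X_i,W_i)_{i\in A}$, the vector $\htheta_A$ is fixed and the summands of $N_A$ are independent and centered. By Cauchy--Schwarz, the conditional variance of $N_A$ is at most
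\[
\frac2n\,\bigl\{\E_A[\Delta(\htheta_A)^4]\bigr\}^{1/2}\,\bigl\{\E_A[\E(\eps^4\mid X,W)]\bigr\}^{1/2}.
\]
The first root is $o_P(1)$ by \eqref{eq:weights} and \eqref{eq:pred}, and the second is $O_P(1)$ by Assumption~\ref{as:moments}. The conditional Chebyshev inequality gives $N_A=o_P(n^{-1/2})$.

\textbf{Step 2:} the term $R_A$ under (i). By \eqref{eq:kkt} and \eqref{eq:rates},
\[
|R_A|\le\|v\|_1\|\nabla L_A(\htheta_A)\|_\infty\lesssim b=o(n^{-1/2}).
\]

\textbf{Step 3:} the term $R_A$ under (ii). By the mean value theorem, for some $\bar t$ between $\theta$ and $\htheta_A$,
\[
R_A=v'\nabla L_A(\theta)+u'H_A(\bar t)v .
\]
Given fold $B$, the first term is centered by \eqref{eq:moments} and has variance at most $C\|v\|_2^2/n$. It is therefore $o_P(n^{-1/2})$.

For the second term, let $h$ be a vector that is independent of fold $F$. Condition on $h$ and take $\omega=WX'h$ in \eqref{eq:sup}, which is allowed because the constant and the probability in Lemma~\ref{lem:max} do not depend on $\omega$. This gives
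\begin{equation}\label{eq:swap}
\sup_{t\in T}\|\{H_F(t)-H(t)\}h\|_\infty\lesssim\lambda\|h\|_2 .
\end{equation}
Moreover, for $s,t\in T$, \eqref{eq:weights}, H\"older's inequality and Assumption~\ref{as:moments} give
\begin{equation}\label{eq:smooth}
|u'\{H(s)-H(t)\}v|\le C\,\E\bigl[|X'(s-t)|\,|X'u|\,|X'v|\bigr]\le C\|s-t\|_2\|u\|_2\|v\|_2 .
\end{equation}
Now $u'H_A(\bar t)v$ is the sum of the four terms bounded below. We use \eqref{eq:rates} in each line, and $\|\bar t-\htheta_B\|_2\le\|u_A\|_2+\|u_B\|_2$ in the second:
\begin{alignat*}{2}
|u'\{H_A(\bar t)-H(\bar t)\}v|&\lesssim\lambda\|u\|_1\|v\|_2\lesssim a\sqrt b&\quad&\text{by \eqref{eq:swap} with $F=A$, $h=v$;}\\
|u'\{H(\bar t)-H(\htheta_B)\}v|&\lesssim\sqrt a\,\|u\|_2\|v\|_2\lesssim a\sqrt b&&\text{by \eqref{eq:smooth};}\\
|u'\{H(\htheta_B)-H_B(\htheta_B)\}v|&\lesssim\lambda\|u\|_2\|v\|_1\lesssim b\sqrt a&&\text{by \eqref{eq:swap} with $F=B$, $h=u$;}\\
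|u'H_B(\htheta_B)v|&\lesssim\lambda\|u\|_1\lesssim a&&\text{by \eqref{eq:kkt}.}
\end{alignat*}
The total is $\lesssim a+b\sqrt a$. This is $o(n^{-1/2})$, because $a=o(n^{-1/2})$ and $b=O(n^{-1/4})$.
\end{proof}

The third line is the source of the exponent $3/4$ in condition (ii).

\subsection{Proof of Theorem \ref{thm:variance}}

\begin{proof}
Since $\E[\zeta_{(w)}\mid X]=0$ and $\zeta_{(1)}\zeta_{(0)}=0$, we have $V_*=\E[\xi^2+\zeta_{(1)}^2+\zeta_{(0)}^2]$. By Assumption~\ref{as:design},
\[
\|\beta_{(1)}-\beta_{(0)}\|_2^2\le M(\E[\xi^2]+\tau^2)\le M(V_*+\tau^2)=O(1).
\]
Assumption~\ref{as:moments} then bounds the fourth moments of $\xi$ and $\zeta_{(w)}$, and hence that of $\psi$. By Chebyshev's inequality, $\tilde V:=\E_n[\xi^2+\zeta_{(1)}^2+\zeta_{(0)}^2]=V_*+o_P(1)$.

Both $\hat V^{1/2}$ and $\tilde V^{1/2}$ are Euclidean norms. By the triangle inequality, it remains to show that the following differences have empirical mean square $o_P(1)$, the second written for the arm $w=1$:
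\begin{align*}
\hat\xi-\xi&=X'(\hbeta_{(1)}-\beta_{(1)})-X'(\hbeta_{(0)}-\beta_{(0)})-(\hat\tau-\tau),\\
\hat\zeta-\zeta&=W\eps\,\Delta(\htheta)-Wq(X'\htheta)\,X'(\hbeta-\beta).
\end{align*}
By convexity, $\htheta\in T$ with probability tending to one, and \eqref{eq:pred} holds for $\htheta-\theta$ and $\hbeta-\beta$. Together with \eqref{eq:weights}, this handles every term that contains $\hbeta$. Next, $\hat\tau-\tau=o_P(1)$ by \eqref{eq:expansion}. Finally, by Cauchy--Schwarz, \eqref{eq:weights} and \eqref{eq:pred},
\[
\E_n[\eps^2\Delta(\htheta)^2]\le\{\E_n[\eps^4]\}^{1/2}\{\E_n[\Delta(\htheta)^4]\}^{1/2}=o_P(1).\qedhere
\]
\end{proof}

\end{document}
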